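\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{blind}{The Blind--Blind theorem}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}

\title[Triangle-free polytopes and prisms]{Triangle-free polytopes with fewer than $5d/2$ facets are prisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a convex $d$-polytope with no triangular $2$-face and fewer than $5d/2$ facets is combinatorially a prism. With exactly $5d/2$ facets, the products of pentagons are the only exceptions. Hence a triangle-free $d$-polytope with $2d+k$ facets is the product of a cube and a polytope of dimension at most $2k$, and the number of combinatorial types is bounded in terms of $k$ alone. The polytopes need not be simple, and the threshold is optimal in every dimension $d\ge2$.
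\end{abstract}

\maketitle

\section{Introduction}

A convex polytope is \emph{triangle-free} if none of its $2$-dimensional faces is a triangle. The following extremal property of the cube was conjectured by Kupitz in 1980 and proved ten years later by G.~Blind and R.~Blind~\cite{BB90}.

\begin{blind}
For $0\le j\le d-1$, a triangle-free $d$-polytope has at least as many $j$-dimensional faces as the $d$-cube. If equality holds for some $j$, then it is a combinatorial cube.
\end{blind}

The number of facets of such a polytope can therefore be written as $2d+k$ with $k\ge0$. Blind and Blind also showed that there is a single combinatorial type with $k=1$, and in~\cite{BB92} they went on to $k=2$. Multiplying by a segment preserves both $k$ and the absence of triangles, so every example reappears in all higher dimensions. To our knowledge, it was not known for general $k$ whether new examples eventually stop appearing. This is the question settled here.

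\begin{problem}
For fixed $k$, are all triangle-free $d$-polytopes with $2d+k$ facets obtained from finitely many polytopes by taking products with cubes? If so, what is the last dimension in which a new one occurs?
\end{problem}

The answer is yes, and the last dimension is exactly $2k$. This follows from Theorem~\ref{thm:main}: a triangle-free $d$-polytope which is not a prism has at least $5d/2$ facets, with equality only for products of pentagons. If pentagonal $2$-faces are excluded as well, for instance if the graph is bipartite, the bound rises to $8d/3$. If the polytope is moreover simple, it rises to $3d$. None of the three constants can be increased.

The closest earlier result is due to Labb\'e and Nevo~\cite[Lemma~4.1]{LN}, following work of Nevo and Petersen~\cite{NP} on $k\le3$. They proved that a \emph{flag} homology $(d-1)$-sphere with $2d+k$ vertices is a suspension if $d>2k$. By duality, this answers the question for those simple polytopes in which every family of pairwise intersecting facets has a common point. Such polytopes are triangle-free, but a triangle-free polytope need not be simple, and a simple one need not have the intersection property (Example~\ref{ex:two}). Other finiteness results which are uniform in the dimension are Perles' theorem on skeleta of polytopes with few vertices (see~\cite{Kalai}) and Padrol's theorem on polytopes with few vertices and few facets~\cite{Padrol}.

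Our proof borrows two ideas. From~\cite{BB90} we take the existence of disjoint facets. From~\cite[Section~3]{LN} we take the plan of choosing a facet with the largest number of neighbors and, if it is a prism, following a belt of prisms around the polytope. In the flag case this belt always splits off a polygon as a factor. For general triangle-free polytopes it does not. We show that the only obstruction is a face of codimension three lying in four or more facets, that one such face forces two more for each further segment factor of the chosen facet, and that each of them costs the polytope an additional facet.

Section~\ref{sec:statement} collects the facts we need on prisms and states the main theorem. Its consequences are drawn in Section~\ref{sec:bounds}, and its proof occupies Section~\ref{sec:proof}. In Section~\ref{sec:opt} we construct polytopes attaining the bounds.

\section{Prisms and statement of the main theorem}\label{sec:statement}

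All polytopes are convex, and $\cong$ denotes combinatorial equivalence. We refer to~\cite{Ziegler} for standard facts. We write $n(P)$ for the number of facets of $P$, with the convention that $n(P)=0$ if $P$ is a point. Thus $n(P\times Q)=n(P)+n(Q)$. The segment $[0,1]$ is denoted by $I$ and the $m$-gon by $C_m$.

A \emph{ridge} of a $d$-polytope $P$ is a face of dimension $d-2$. It lies in exactly two facets. For a nonempty proper face $K$, the \emph{face figure} $P/K$ is a polytope of dimension $d-\dim K-1$ whose face lattice is the lattice of faces of $P$ containing $K$.

\subsection{Prisms and their bases}

\begin{definition}
A polytope $P$ is a \emph{prism} if $P\cong I\times R$ for some polytope $R$. A facet $B$ of $P$ is a \emph{base} if some such equivalence maps $B$ to $\{0\}\times R$.
\end{definition}

Let $B$ be a base of $P$. Exactly one facet $B^*$ is disjoint from $B$. It is again a base, called the \emph{opposite} base, and $B\cup B^*$ contains all vertices. The faces which meet $B$ without being contained in it are called \emph{lateral}. For every nonempty face $S$ of $B$ there is exactly one lateral face whose intersection with $B$ is $S$. We call it the lateral face \emph{over} $S$. It is a prism with base $S$.

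By splitting off segments as long as possible, every polytope can be written as $I^r\times Q$ up to equivalence, where $r\ge0$ and $Q$ is not a prism. The polytope $Q$ may be a point.

\begin{lemma}\label{lem:cancel}
All bases of a prism are combinatorially equivalent.
\end{lemma}

\begin{proof}
Let $B$ be a base of $I\times R$ other than $\{0\}\times R$ and $\{1\}\times R$. Then $B=I\times S$ for a facet $S$ of $R$. The facet $\{0\}\times R$ is lateral with respect to $B$, so it is a prism with base $\{0\}\times S$. Hence $R\cong I\times S=B$.
\end{proof}

\subsection{Disjoint facets}

In a triangle-free polytope, bases can be recognized by counting. The existence of disjoint facets goes back to~\cite{BB90}, and we do not claim novelty for the next proposition. We prove it in the form we need.

\begin{prop}\label{prop:disjoint}
Let $F$ be a facet of a triangle-free polytope $P$ of dimension $d\ge2$.
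\begin{itemize}
\item[(i)] Some facet of $P$ is disjoint from $F$.
\item[(ii)] If there is only one such facet, then $F$ is a base of $P$.
\item[(iii)] We have $n(P)\ge n(F)+2$, with equality if and only if $F$ is a base of $P$.
\end{itemize}
\end{prop}

\begin{proof}
Given an affine function $g$, call an edge $[v,u]$ \emph{descending at $v$} if $g(u)<g(v)$. We begin with the following claim.

\smallskip
\noindent$(*)$ \emph{If $v$ is a vertex outside a facet $E$ and all edges descending at $v$ end in $E$, then there is at most one such edge.}
\smallskip

The descending edges correspond to the vertices of $P/v$ in an open halfspace, and these induce a connected subgraph of the graph of $P/v$. So if there are at least two descending edges, then two of them, $[v,u]$ and $[v,u']$, lie in a common $2$-face $D$. The intersection $D\cap E$ is a proper face of $D$ containing $u$ and $u'$, so it is the edge $[u,u']$. Thus $D$ is a triangle. This contradiction proves $(*)$.

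(i) Let $h$ be an affine function which vanishes on $F$ and is positive on $P\setminus F$. Perturb $h$ to an affine function $g$ which takes distinct values at the vertices and preserves all strict inequalities between the values of $h$ at vertices. Among the vertices outside $F$, let $v$ be the one at which $g$ is smallest. Then $g<g(v)$ on $F$, so some edge descends at $v$. All descending edges end in $F$, so by $(*)$ there is exactly one, say $e$. Choose a facet $G$ which contains $v$ but not $e$. No edge of $G$ descends at $v$, hence $g\ge g(v)$ on $G$. Therefore $G\cap F=\emptyset$.

(ii) Let $F'$ be the only facet disjoint from $F$, and let $h'$ be an affine function which vanishes on $F'$ and is positive on $P\setminus F'$. Since $h+h'>0$ on $P$, there is a projective transformation, defined on all of $P$, after which $h/(h+h')$ is affine. We may thus assume that $0\le h\le1$ on $P$, with $h=0$ exactly on $F$ and $h=1$ exactly on $F'$.

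In the proof of (i) we must now have $G=F'$, so $h(v)=1$. As $v$ minimizes $h$ among the vertices outside $F$, all vertices of $P$ lie in $F\cup F'$. Apply $(*)$ to $h$ at the vertices of $F'$, and to $-h$ at the vertices of $F$. This shows that the edges between $F$ and $F'$ form a perfect matching of the vertices of $P$.

If a face meets both $F$ and $F'$, then $h$ is not constant on it, so it contains the matching edge at each of its vertices. Moreover, every nonempty face $S$ of $F$ is the intersection of $F$ with such a face: take a face of dimension $\dim S+1$ which contains $S$ and does not lie in $F$. The same is true for $F'$. It follows that the matching induces an isomorphism between the face lattices of $F$ and $F'$, and that the remaining faces of $P$ are exactly the convex hulls of the pairs of corresponding nonempty faces. This is the face lattice of $I\times F$.

(iii) Exactly $n(F)$ facets of $P$ meet $F$ in a ridge. Counting also $F$ and a facet disjoint from it gives the inequality. Equality forces the hypothesis of (ii), and it clearly holds for a base.
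\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $P$ be a triangle-free polytope of dimension $d\ge2$ which is not a prism.
\begin{enumerate}
\item We have $n(P)\ge 5d/2$. Equality holds if and only if $d$ is even and $P\cong (C_5)^{d/2}$.
\item If no $2$-face of $P$ is a pentagon, then $n(P)\ge 8d/3$.
\item If no $2$-face of $P$ is a pentagon and $P$ is simple, then $n(P)\ge3d$.
\end{enumerate}
\end{thm}

\begin{example}\label{ex:two}
Let $T$ be the dual of the square antiprism. Its eight facets are quadrilaterals, and two of its vertices have degree four. Every facet of $T$ is a prism, but $T$ is not a product. So the belt argument of~\cite{LN} fails already in dimension three.

Let $V$ be the dual of the simplicial $3$-polytope obtained by gluing two octahedra along a facet. It is simple, and its facets are six quadrilaterals and three hexagons. The hexagons intersect pairwise but have no common point, so the dual sphere is not flag. Since a $3$-dimensional prism has at most two facets which are not quadrilaterals, $V$ is not a prism.

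The polytopes $T$ and $V$ give equality in (2) and (3), respectively.
\end{example}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Bounds and number of combinatorial types}\label{sec:bounds}

We first deduce the answer to the problem stated in the Introduction.

\begin{corollary}\label{cor:product}
Let $P$ be a triangle-free $d$-polytope with $2d+k$ facets. Then
\[
P\cong I^{d-e}\times Q,
\]
where $Q$ is triangle-free, is not a prism, has dimension $e\le2k$, and has $2e+k\le5k$ facets. If $e=2k$, then $Q\cong(C_5)^k$.
\end{corollary}

\begin{proof}
Write $P\cong I^{d-e}\times Q$ with $Q$ not a prism. Then $Q$ is equivalent to a face of $P$, so it is triangle-free, and $n(Q)=2e+k$. If $e=0$, then $k=0$ and we are done. Otherwise $e\ge2$, and Theorem~\ref{thm:main} gives $2e+k\ge5e/2$ together with the case of equality.
\end{proof}

\begin{example}
For $k=0$ and $k=1$ we recover the polytopes $I^d$ and $I^{d-2}\times C_5$ of~\cite{BB90}. For $k=2$, the factor $Q$ is $C_6$, a $3$-polytope with eight facets, or $C_5\times C_5$. For $k=3$, it is $(C_5)^3$ or has dimension at most five.
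\end{example}

Let $t(d,k)$ be the number of combinatorial types of triangle-free $d$-polytopes with $2d+k$ facets. It is finite for every $d$ and $k$.

\begin{corollary}\label{cor:types}
For fixed $k\ge1$, the sequence $t(d,k)$ is nondecreasing in $d$ and constant for $d\ge2k$. Moreover, $t(2k,k)=t(2k-1,k)+1$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:cancel}, the map $R\mapsto I\times R$ is a bijection from the types counted by $t(d-1,k)$ to the prisms counted by $t(d,k)$. So the difference $t(d,k)-t(d-1,k)$ counts the types which are not prisms. By Theorem~\ref{thm:main} there are none if $d>2k$, and there is exactly one if $d=2k$.
\end{proof}

An arbitrary $d$-polytope with $2d$ facets can have $(\sqrt{27/4}-o(1))^d$ vertices, as the duals of cyclic polytopes show. Without triangles, the lower bounds of Blind and Blind for the number of vertices and for the total number of faces are correct up to a factor depending only on $k$.

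\begin{corollary}\label{cor:faces}
A triangle-free $d$-polytope with $2d+k$ facets has at most $8^k\,2^d$ vertices and at most $4^k\,3^d$ nonempty faces.
\end{corollary}

\begin{proof}
A face is determined by the set of facets containing it, so the polytope $Q$ of Corollary~\ref{cor:product} has at most $2^{2e+k}$ nonempty faces. Since $e\le2k$, the number of vertices of $P$ is at most $2^{d-e}2^{2e+k}\le8^k2^d$, and its number of nonempty faces is at most $3^{d-e}2^{2e+k}\le(32/9)^k3^d$.
\end{proof}

The hypotheses of Theorem~\ref{thm:main}(3) arise in game theory. Consider a nondegenerate $d\times\ell$ bimatrix game $(A,B)$ with positive payoffs. Its best-response polytope $P=\{x\in\R^d: x\ge0,\ B^{t}x\le\mathbf 1\}$ is simple and has at most $d+\ell$ facets. Each Nash equilibrium corresponds to a different nonzero vertex of $P$. Ickstadt, Theobald and von Stengel~\cite{ITS} study games in which all nonzero vertices occur in this way, and they find that the format $3\times4$ is exceptional. The following corollary restricts such games in every dimension.

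\begin{corollary}
Suppose that every nonzero vertex of $P$ corresponds to a Nash equilibrium. Then $P$ is equivalent to the product of a cube and a polytope of dimension at most $\ell-d$. In particular, if $\ell=d+1$, then $P$ is a cube and the game has exactly $2^d-1$ Nash equilibria.
\end{corollary}

\begin{proof}
By the odd-polygon bound of~\cite[Section~3]{ITS}, every $2$-face of $P$ with an odd number of sides has a nonzero vertex which corresponds to no equilibrium. So $P$ has neither triangles nor pentagons. Write $P\cong I^{d-e}\times Q$ with $Q$ not a prism. Theorem~\ref{thm:main}(3) gives $d+\ell\ge n(P)\ge2(d-e)+3e$, that is, $e\le\ell-d$. Finally $e\ne1$, because a segment is a prism.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first describe how prisms fit together in the boundary of a triangle-free polytope. We then run an induction on the dimension. In Subsections~\ref{ssec:belt} and~\ref{ssec:singular}, $P$ is a triangle-free polytope of dimension $d\ge3$.

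\subsection{Largest facets and belts of prisms}\label{ssec:belt}

\begin{definition}
A facet $F$ of $P$ is \emph{largest} if $n(F)\ge n(G)$ for all facets $G$. A face of dimension $d-3$ is a \emph{subridge}. A subridge is \emph{singular} if it lies in at least four facets of $P$. We write $s(F)$ for the number of singular subridges contained in the facet $F$.
\end{definition}

The face figure of a subridge $S$ is a polygon. Its vertices and edges correspond to the ridges and facets through $S$. If $S$ is not singular, then this polygon is a triangle, and any two of the three facets through $S$ meet in a ridge. A simple polytope has no singular subridges.

\begin{lemma}\label{lem:neighbor}
Let $F$ be a largest facet, let $R$ be a base of $F$, and let $G$ be the other facet of $P$ containing $R$. Then $R$ is a base of $G$. In particular $G\cong F$, and $G$ is a largest facet.
\end{lemma}

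\begin{proof}
By Proposition~\ref{prop:disjoint}(iii) applied to $G$,
\[
n(F)=n(R)+2\le n(G)\le n(F).
\]
So equality holds, and $R$ is a base of $G$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $F$ and $G$ be facets whose intersection $R$ is a base of both. Suppose that no facet $S$ of $R$ is a singular subridge of $P$, and let $H_S$ denote the third facet of $P$ through $S$. Let $x$ be a vertex of $R$. Then the facets of $P$ containing $x$ are $F$, $G$, and the $H_S$ with $x\in S$. Every edge of $P$ at $x$ lies in $F$ or in $G$.
\end{lemma}

\begin{proof}
Assume that $P\subset\R^d$ and that $x$ is the origin. Let $a$ and $b$ be the directions of the lateral edges of $F$ and $G$ at $x$. Every point of $\R^d$ can be written uniquely as $z+\alpha a+\beta b$ with $z$ in the linear span of $R$. The facets $G$ and $F$ give the inequalities $\alpha\ge0$ and $\beta\ge0$.

Let $S$ be a facet of $R$ containing $x$. The ridges $H_S\cap F$ and $H_S\cap G$ are the lateral facets of $F$ and $G$ over $S$. Hence $H_S$ contains both lateral edges at $x$, and its inequality does not involve $\alpha$ or $\beta$. Since $H_S\cap R=S$, it is the inequality in $z$ which defines the facet $S$ of $R$.

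The inequalities of $F$, $G$ and these $H_S$ therefore define the cone
\[
\operatorname{cone}(R)+\R_{\ge0}\,a+\R_{\ge0}\,b .
\]
This cone contains $P$ and is generated by points of $P$, so it is the tangent cone of $P$ at $x$. Its facets and its extreme rays give the two assertions.
\end{proof}

\begin{prop}\label{prop:belt}
Let $F$ be a largest facet which is a prism with base $R$. Suppose that $s(G)=0$ for every facet $G\cong F$. Then $P\cong C_m\times R$ for some $m\ge3$.
\end{prop}

\begin{proof}
Put $F_0=F$ and $R_0=R$. Repeated use of Lemma~\ref{lem:neighbor} in both directions gives facets $F_j\cong F$ and ridges $R_j$, for $j\in\mathbb Z$, such that $R_j=F_{j-1}\cap F_j$ and such that $R_j$ and $R_{j+1}$ are opposite bases of $F_j$. The lateral edges of $F_j$ define a combinatorial equivalence from $R_j$ to $R_{j+1}$. For a facet $S$ of $R$, let $S_j$ be its image in $R_j$ under these equivalences.

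No $S_j$ is singular. The third facet through $S_j$ and the third facet through $S_{j+1}$ both contain the lateral facet of $F_j$ over $S_j$, and both differ from $F_j$. Hence they coincide. We obtain a single facet $H_S$ with
\[
H_S\cap R_j=S_j\qquad\text{for all } j .
\]
The facets $H_S$ are pairwise distinct. None of them equals an $F_j$, because $F_j$ contains $R_j$.

By Lemma~\ref{lem:local}, the neighbors of a vertex of $R_j$ lie in $R_{j-1}\cup R_j\cup R_{j+1}$. The graph of $P$ is connected, so every vertex lies in some $R_j$. The same lemma then shows that every facet of $P$ is an $F_j$ or an $H_S$, and that a vertex of $R_j$ lies in exactly two facets of the first kind, namely $F_{j-1}$ and $F_j$. In particular, two ridges $R_i$ and $R_j$ with a common vertex are equal.

Thus the distinct ridges $R_j$ partition the vertices of $P$. Each of them lies in exactly two of the distinct facets $F_j$, and each of these facets contains exactly two of them. This incidence structure is connected, so it is that of the vertices and edges of a cycle of some length $m$. Two facets share at most one ridge, so $m\ge3$. Within each $R_j$, the incidences between the vertices and the facets $H_S$ are the vertex--facet incidences of $R$. Altogether $P$ has the same vertex--facet incidences as $C_m\times R$, and these determine the combinatorial type.
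\end{proof}

\subsection{Singular subridges}\label{ssec:singular}

When Proposition~\ref{prop:belt} does not apply, the next two lemmas supply additional facets.

\begin{lemma}\label{lem:count}
If $P$ is not a prism, then every facet $F$ satisfies
\[
n(P)\ge n(F)+3+s(F).
\]
\end{lemma}

\begin{proof}
Let $S\subset F$ be a singular subridge. The polygon $P/S$ has at least four edges, so one of them is disjoint from the edge $F/S$. This edge corresponds to a facet $N$ with $N\cap F=S$. Hence at least $s(F)$ facets meet $F$ in exactly a subridge. There are $n(F)$ facets meeting $F$ in a ridge, and by Proposition~\ref{prop:disjoint} at least two facets are disjoint from $F$. Adding $F$ itself gives the bound.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $F\cong I^r\times Q$ be a largest facet. If $s(F)\ge1$, then $s(F)\ge2r-3$.
\end{lemma}

\begin{proof}
We may assume that $r\ge3$, so that $d\ge4$. Write a singular subridge in $F$ as $S\cap S'$, where $S$ and $S'$ are facets of $F$. Each of the $r$ segment factors gives a pair of opposite bases of $F$. At least $r-2$ of these pairs contain neither $S$ nor $S'$. Let $R$ be a member of such a pair. We claim that $R\cap S$ or $R\cap S'$ is singular.

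The faces $S$, $S'$ and $S\cap S'$ are lateral with respect to $R$. So $R\cap S$ and $R\cap S'$ are facets of $R$, and their intersection $K$ is a ridge of $R$, of dimension $d-4\ge0$. Let $G$ be the other facet of $P$ through $R$. By Lemma~\ref{lem:neighbor}, both $F$ and $G$ are prisms with base $R$. In each of them $K$ lies in exactly three facets, namely $R$ and two lateral ones.

Consequently $F/K$ and $G/K$ are triangular facets of the $3$-polytope $P/K$. They share the edge $R/K$, whose endpoints are
\[
u=(R\cap S)/K\qquad\text{and}\qquad u'=(R\cap S')/K .
\]
The third vertex of $F/K$ is $p=(S\cap S')/K$. Let $q$ be the third vertex of $G/K$. If the claim fails, then $u$ and $u'$ have degree three, so all their neighbors belong to $\{u,u',p,q\}$. The graph of $P/K$ is $3$-connected, so it stays connected when $p$ and $q$ are removed. Hence it has no fifth vertex. Then $P/K$ is a tetrahedron and $p$ has degree three, although $S\cap S'$ is singular. This proves the claim.

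A subridge contained in $F$ determines the two facets of $F$ through it. So the subridges found for different $R$ are distinct from each other and from $S\cap S'$. We get $s(F)\ge1+2(r-2)$.
\end{proof}

\subsection{The induction}

\begin{prop}\label{prop:cases}
Let $P$ be a triangle-free polytope of dimension $d\ge2$ which is not a prism. Let $F\cong I^r\times Q$ be a largest facet, where $Q$ is not a prism. Then at least one of the following holds:
\begin{itemize}
\item[(a)] $r=0$ and $n(P)\ge n(Q)+3$;
\item[(b)] $r=1$ and $P\cong C_m\times Q$ with $m\ge5$;
\item[(c)] $r\ge1$, $P$ is not simple, and $n(P)\ge n(Q)+\max\{6,4r\}$.
\end{itemize}
\end{prop}

\begin{proof}
If $d=2$, then (b) holds with $Q$ a point. Let $d\ge3$. If $r=0$, then Lemma~\ref{lem:count} gives (a). So let $r\ge1$.

Suppose that $s(G)=0$ for all facets $G\cong F$. Proposition~\ref{prop:belt} gives $P\cong C_m\times I^{r-1}\times Q$. As $P$ is triangle-free, $m\ne3$. As $P$ is not a prism, $m\ne4$ and $r=1$. This is (b).

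Otherwise some facet $G\cong F$ contains a singular subridge, and $P$ is not simple. The facet $G$ is largest, so $s(G)\ge\max\{1,2r-3\}$ by Lemma~\ref{lem:spread}. Since $n(G)=n(Q)+2r$, Lemma~\ref{lem:count} yields
\[
n(P)\ge n(Q)+2r+3+\max\{1,2r-3\}\ge n(Q)+\max\{6,4r\}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c$ be $5/2$, $8/3$ or $3$ in parts (1), (2) or (3), respectively. We prove that $n(P)\ge cd$ by induction on $d$. Take $Q$ and $r$ as in Proposition~\ref{prop:cases}, so that $\dim Q=d-r-1$. The polytope $Q$ is not a prism, and it is equivalent to a face of $P$. So either it is a point, or it has dimension at least two and satisfies the same hypotheses as $P$. In both cases $n(Q)\ge c\,(d-r-1)$. It remains to show that
\begin{equation}\label{eq:step}
n(P)-n(Q)\ge c\,(r+1).
\end{equation}

In case (a), the left side is at least $3\ge c$.

In case (b), the left side is $m\ge5$, which suffices for (1). In (2) and (3) we have $m\ge6\ge2c$, because $C_m$ occurs as a $2$-face of $P$.

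Case (c) does not occur in (3). In (1) and (2) we use that
\[
\max\{6,4r\}\ge\tfrac83(r+1)\qquad\text{for all } r\ge1 .
\]
This proves~\eqref{eq:step} and the three bounds.

For $c=5/2$, inequality~\eqref{eq:step} is strict in cases (a) and (c), and in case (b) unless $m=5$. So $n(P)=5d/2$ forces $P\cong C_5\times Q$ with $n(Q)=\frac52\dim Q$, and by induction $P$ is a product of pentagons. Conversely, $(C_5)^{d/2}$ has $5d/2$ facets. It is triangle-free, and it is not a prism since each facet is disjoint from two others.
\end{proof}

\section{Optimality of the three constants}\label{sec:opt}

Part (1) of the next theorem shows that the inequality $n(P)\ge5d/2$ is the only restriction on the number of facets of a triangle-free $d$-polytope which is not a prism.

\begin{thm}\label{thm:opt}
Let $d\ge2$.
\begin{enumerate}
\item For every integer $N\ge5d/2$ there is a triangle-free $d$-polytope with $N$ facets which is not a prism.
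\item If $d\not\equiv1\pmod3$, there is such a polytope with no pentagonal $2$-face and with $\lceil8d/3\rceil$ facets.
\item There is such a polytope which is simple, has no pentagonal $2$-face, and has $3d$ facets.
\end{enumerate}
\end{thm}

\begin{proof}
Let $P_1$ and $P_2$ be triangle-free polytopes of dimension at least two which are not prisms. A $2$-face of $P_1\times P_2$ is a quadrilateral or a copy of a $2$-face of a factor, so the product is triangle-free. By Proposition~\ref{prop:disjoint}, each facet of $P_1$ or of $P_2$ is disjoint from at least two others. The same then holds in $P_1\times P_2$, which is therefore not a prism. It now suffices to choose suitable factors.

(1) For $m\ge5$, let $E_m$ be obtained from $I\times C_m$ by cutting off one edge of a base. This creates a new quadrilateral and turns two lateral quadrilaterals into pentagons. The other facets keep their numbers of sides. So $E_m$ is triangle-free and has $m+3$ facets. Four of them are not quadrilaterals, hence $E_m$ is not a prism. We take
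\[
(C_5)^{j}\times C_m\quad\text{if } d=2j+2,\qquad (C_5)^j\times E_m\quad\text{if } d=2j+3 .
\]
As $m$ runs over the integers from $5$ on, the number of facets runs over the integers from $\lceil5d/2\rceil$ on.

(2) Let $T$ be as in Example~\ref{ex:two}. We take $T^j$ if $d=3j$, and $T^j\times C_6$ if $d=3j+2$. These have $8j$ and $8j+6$ facets.

(3) Let $V$ be as in Example~\ref{ex:two}. We take $(C_6)^j$ if $d=2j$, and $(C_6)^j\times V$ if $d=2j+3$.
\end{proof}

Together with the proof of Corollary~\ref{cor:types}, part (1) shows that $t(d,k)>t(d-1,k)$ holds exactly when $2\le d\le2k$.

Two questions remain open. First, Corollary~\ref{cor:product} reduces the classification for each $k$ to a finite problem, but we have not produced the lists for $k\ge3$. Second, the constants in Corollary~\ref{cor:faces} are not sharp. We do not know whether $I^{d-2k}\times(C_5)^k$, which has $(5/4)^k2^d$ vertices, has the most vertices among all triangle-free $d$-polytopes with $2d+k$ facets when $d\ge2k$.

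\end{document}
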